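\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tu}{\tilde{\mathbf{u}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

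\begin{document}
\title{Davis-Kahan in the Infinity Norm: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Davis-Kahan theorem measures, in the $\ell_2$ norm, how far noise can move
a singular vector. For a low rank matrix with random noise, Bhardwaj and Vu
showed how to turn an $\ell_2$ estimate into a much smaller estimate for every
coordinate, even when the noise exceeds the gaps between the singular values.

We give a short proof of their result. A single recursion, for the powers of
the noise matrix, covers both small and large noise entries. It uses only the
inequalities of Weyl, Hoeffding and Bernstein, and it shows that the gap
assumptions and the condition number can be deleted from the statement. We also
give a short proof of the deterministic version.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Davis-Kahan theorem and random noise}
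A spectral algorithm aims at the singular vectors of a signal matrix $A$, but
has access only to a noisy copy $\tilde A=A+E$. Its analysis therefore rests on
a comparison of the two sets of singular vectors.

Let $A$ and $E$ be real symmetric matrices of size $n\ge3$, and let $r$ be the
rank of $A$. Write $\sigma_1\ge\dots\ge\sigma_r>0$ for the non-zero singular
values of $A$, and $U$ for the $n\times r$ matrix of the corresponding
orthonormal singular vectors $\bu_1,\dots,\bu_r$. A tilde marks the same
objects for $\tilde A$. Singular vectors of symmetric matrices are always taken
to be eigenvectors. With $\sigma_0=\infty$ and $\sigma_{r+1}=0$, the gap and
the condition number at an index $i\le r$ are
\[
\delta_i=\min\{\sigma_{i-1}-\sigma_i,\ \sigma_i-\sigma_{i+1}\},
\qquad \kappa_i=\sigma_1/\sigma_i .
\]

Davis and Kahan \cite{DK} bound $\norm{\tu_i-\bu_i}_2$, for a suitable choice
of signs, by $O(\norm E/\delta_i)$. Vu \cite{Vu} and O'Rourke, Vu and Wang
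\cite{OVW} found that much smaller gaps can be tolerated when $r$ is small and
$E$ is random. We work in the following model.

\begin{assumption}\label{noise}
The matrix $A$ is deterministic. The entries $\xi_{jk}$, $j\le k$, of $E$ are
independent, with $\E\xi_{jk}=0$ and $\abs{\xi_{jk}}\le K$.
\end{assumption}

{\it Notation.} The $l$th coordinate of $\bu_i$ is $u_{il}$, the $l$th row of
$U$ is $U_{l,\cdot}$, and $\be_l$ is the $l$th standard basis vector. For a
matrix, $\norm\cdot$ is the spectral norm and $\norm\cdot_\infty$ is the
largest absolute value of an entry.

\subsection{The infinity norm version}
Bhardwaj and Vu \cite{BV} proved, roughly speaking, that
$\norm{\tu_i-\bu_i}_\infty$ is smaller than $\norm{\tu_i-\bu_i}_2$ by a factor
$\norm U_\infty$. We recall their hypotheses and their result in full.

\begin{definition}\label{stable}
Let $T=\inf\{s>0:\Prob(\norm E>s)\le\tau\}$. The pair $(\sigma_i,\delta_i)$ is
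$(c,\tau,\nu)$ {\it stable} if
\[
\text{(a) } \sigma_i>cT,\qquad
\text{(b) } \delta_i>c(K\log^{\nu/2}n+T^2/\sigma_i),\qquad
\text{(c) } \delta_i>c\kappa_iT\norm U_\infty .
\]
It is {\it strongly stable} if also
(d) $\sigma_i>c\sqrt{Kn}\log^{\nu+0.01}n$.
\end{definition}

\begin{theorem}[{\cite[Theorems 10 and 15]{BV}}]\label{BVthm}
Let $c_0,\tau>0$, $C(r)=1000\cdot9^{2r}$, and
\[
R_i=\kappa_i\norm{\tu_i-\bu_i}_2+\frac{\norm E}{\sigma_i}
+\frac{\kappa_iK\sqrt{\log n}}{\delta_i}.
\]
\begin{enumerate}
\item[(i)] {\rm(Small $K$.)} If $(\sigma_i,\delta_i)$ is $(c,\tau,1)$ stable
with $c=2^{11}(c_0+1)r^3$, then with probability at least
$1-C(r)n^{-c_0}-2\tau$,
\[
\norm{\tu_i-\bu_i}_\infty\le c\norm U_\infty R_i
+\frac{cK\sqrt{\log n}}{\sigma_i}.
\]
\item[(ii)] {\rm(Large $K$.)} If $\E\xi_{jk}^2\le K\le n$ for all $j,k$, and
$(\sigma_i,\delta_i)$ is $(c,\tau,2)$ strongly stable with
$c=2^{17}(c_0+1)r^3$, then with probability at least
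$1-C(r)n^{-c_0}-\tau\log n$,
\[
\norm{\tu_i-\bu_i}_\infty\le c\norm U_\infty R_i
+\frac{c\sqrt{Kn}\,\kappa_i\norm U_\infty\log n}{\sigma_i}.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{BV} has three layers. A deterministic theorem compares
$\tu_i$ with the singular vector obtained after one row and column of the noise
are erased. Singular value estimates from \cite{OVW} then verify the hypotheses
of that theorem. For part (ii), the argument is iterated over all sets of up to
$O(\log n/\log\log n)$ erased rows and columns.

Later papers reach related bounds by other routes. Wang \cite{Wang} treats
Gaussian noise, with no dependence on the condition number. Tran and Vu
\cite{TV} control low rank approximations in the infinity norm by combinatorial
contour integration. Liu, Wang and Wang \cite{LWW} combine the quadratic vector
equation with isotropic and leave-one-out local laws. Under regularity
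conditions on the noise, they obtain finer information than
Theorem~\ref{BVthm} on the effect of unequal variances. Our aim is an
elementary proof of Theorem~\ref{BVthm} itself, with its constants and with no
added hypothesis.

\section{New results}

\subsection{Main theorems: The random setting}
The right hand sides in Theorem~\ref{BVthm} contain $\norm{\tu_i-\bu_i}_2$,
which already records the damage done by a small gap. This suggests a question.

\begin{question}
Is a gap needed at all to pass from $\ell_2$ to $\ell_\infty$?
\end{question}

It is not, and the proof becomes short once the gap is dropped. Fix $c_0>0$,
put $t=(c_0+3)\log n$, and let $(\alpha,\beta)$ be either of the pairs
\begin{equation}\label{pairs}
\text{(S)}\quad \alpha=K\sqrt{2t},\ \ \beta=0;\qquad\qquad
\text{(L)}\quad \alpha=\sqrt{2Kt},\ \ \beta=Kt .
\end{equation}
The choice (S) is always allowed. The choice (L) is allowed when
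$\E\xi_{jk}^2\le K$ for all $j,k$. Set
\[
\gamma=\alpha+2\beta\norm U_\infty .
\]

\begin{theorem}\label{main}
Under Assumption~\ref{noise}, the following holds with probability at least
$1-2rn^{-c_0}$. For every $i\le r$ such that $\sigma_i\ge3\norm E+4\beta$, and
every coordinate $l$,
\begin{equation}\label{maineq}
\abs{\tilde u_{il}-u_{il}}\le
\sqrt r\,\norm{U_{l,\cdot}}_\infty
\Big[\norm{\tu_i-\bu_i}_2+\frac{6\norm E}{\sigma_i}\Big]
+\frac{9\sqrt r\,\gamma}{\sigma_i}.
\end{equation}
\end{theorem}

Repeated singular values are allowed, and the signs of the vectors are
arbitrary. The choices (S) and (L) give parts (i) and (ii) of
Theorem~\ref{BVthm}, without conditions (b) and (c), without the factors
$\kappa_i$, and without the last term of $R_i$.

\subsection{Main theorems: The deterministic setting}
Our proof of Theorem~\ref{main} bypasses the deterministic theorem of
\cite{BV}. As that is also a main result of their paper, we prove it
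separately.

Let $\tilde A=A+H$ with $H$ symmetric, and fix $l$. Let $H^{\{l\}}$ be $H$ with
its $l$th row and column replaced by zeros. Let $\sigma_j^{\{l\}}$ and
$\bu_j^{\{l\}}$ be the singular values and vectors of $A+H^{\{l\}}$. Put
\[
\bx=H\be_l-\tfrac12H_{ll}\be_l,\qquad
a_l=\Big(\sum_{j\le r}\ip{\bu_j^{\{l\}}}{\bx}^2\Big)^{1/2}.
\]

\begin{theorem}\label{det}
Suppose that
\begin{itemize}
\item $\sigma_i>8\norm H$;
\item $\delta_i>16\max\{a_l,\ \sqrt r\,\kappa_i\norm H\norm U_\infty\}$;
\item $\abs{\tilde\sigma_i-\sigma_j^{\{l\}}}>\delta_i/2$ for $j=i\pm1$,
whenever $1\le j\le n$.
\end{itemize}
Then
\[
\abs{\tilde u_{il}-u_{il}}\le
\sqrt r\,\norm{U_{l,\cdot}}_\infty
\Big[\norm{\tu_i-\bu_i}_2+\frac{8\norm H}{\sigma_i}\Big]
+\frac{4\abs{\ip{\bu_i^{\{l\}}}{\bx}}}{\sigma_i}.
\]
\end{theorem}

This contains \cite[Theorem 6]{BV}. There, with $C_0=1088r^{3/2}$, the first
two hypotheses are $\sigma_i>C_0\norm H$ and
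$\delta_i>C_0\max\{a_l,\kappa_i\norm H\norm U_\infty\}$, the third is the same,
and the bound is the larger quantity
\[
C_0\norm{U_{l,\cdot}}_\infty\Big[\kappa_i\norm{\tu_i-\bu_i}_2
+\frac{\norm H}{\sigma_i}+\frac{\kappa_ia_l}{\delta_i}\Big]
+\frac{256r\abs{\ip{\bu_i^{\{l\}}}{\bx}}}{\sigma_i}.
\]

\subsection{Sketch of the proof and sources of the ideas}
If $\tilde A\tu_i=\lambda\tu_i$, then $\tu_i=\sum_{k\ge0}(E/\lambda)^k\by$,
where $\by=A\tu_i/\lambda$. Although $\by$ is random, it lies in the fixed span
of $\bu_1,\dots,\bu_r$, and it has length close to $1$ because it is close to
$\tu_i$. So it is enough to bound the coordinates of the vectors $E^k\bu_j$. We
do this by leaving one row and column out of these {\it powers}. Unlike a
singular vector, a power is stable under this operation whatever the spectrum
looks like, and the error obeys a one-step recursion.

Both ingredients have a history. The series is the ``Neumann trick'' of
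Eldridge, Belkin and Wang \cite{EBW}, used earlier by Erd\H os, Knowles, Yau
and Yin \cite{EKYY}; see also \cite{CTP}. In \cite{EKYY,EBW}, the coordinates
of the powers are estimated by a combinatorial computation of high moments.
Following a leave-one-out copy of an iteration by induction is a device of
Zhong and Boumal \cite{ZB} and of Ma, Wang, Chi and Chen \cite{MWCC}. Abbe,
Fan, Wang and Zhong \cite{AFWZ} close a leave-one-out estimate for eigenvectors
with a concentration bound that mixes the $\ell_2$ and $\ell_\infty$ norms. Our
contribution is to apply these leave-one-out ideas to the terms of the series.
The resulting Lemma~\ref{powers} takes the place of both the moment computation
and the three layers of \cite{BV}.

\subsection*{Outline}
Section~\ref{prep} lists the tools. Sections~\ref{mainproof} and
\ref{lemmaproof} prove Theorem~\ref{main}. Section~\ref{deduce} checks the
constants of Theorem~\ref{BVthm}, and also recovers the delocalization lemma
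and the rectangular theorems of \cite{BV}. Section~\ref{detproof} proves
Theorem~\ref{det}. The appendix derives the explicit corollary for the leading
singular vector.

\section{Preparation}\label{prep}

\subsection{Linear Algebra}
Weyl's inequality says that adding a matrix $H$ changes each singular value by
at most $\norm H$. We use it to move $\tu_i$ into the column space of $A$.

\begin{fact}\label{yfact}
Let $\tilde A=A+H$, where $H$ is symmetric and $\sigma_i\ge3\norm H$. Write
$\tilde A\tu_i=\lambda\tu_i$. Then $\abs\lambda\ge2\sigma_i/3$, and the vector
\begin{equation}\label{ydef}
\by:=\lambda^{-1}A\tu_i=\tu_i-\lambda^{-1}H\tu_i
\end{equation}
has the form $\sum_{j\le r}b_j\bu_j$ with $\sum_j\abs{b_j}\le\frac32\sqrt r$.
Moreover, for every $l$,
\begin{equation}\label{ybound}
\abs{y_l-u_{il}}\le\sqrt r\,\norm{U_{l,\cdot}}_\infty
\Big[\norm{\tu_i-\bu_i}_2+\frac{3\norm H}{2\sigma_i}\Big].
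\end{equation}
\end{fact}

\begin{proof}
Weyl's inequality gives
$\abs\lambda=\tilde\sigma_i\ge\sigma_i-\norm H\ge2\sigma_i/3$. Hence
$\norm{\by-\tu_i}_2\le3\norm H/(2\sigma_i)\le1/2$. Any vector $\bw$ in the
column space of $A$ is a combination of the $\bu_j$ whose coefficients have
$\ell_1$ norm at most $\sqrt r\norm\bw_2$. Apply this to $\by$ and to
$\by-\bu_i$.
\end{proof}

\subsection{Probability}
Let $X_1,\dots,X_n$ be independent with mean zero and $\abs{X_j}\le L_j$. The
inequalities of Hoeffding and Bernstein \cite[Theorems 2.2.6 and 2.8.4]{Ver}
bound $\Prob(\abs{\sum_jX_j}>s)$ by
\[
2\exp\Big(-\frac{s^2}{2\sum_jL_j^2}\Big)\qquad\text{and}\qquad
2\exp\Big(-\frac{s^2}{2\sum_j\E X_j^2+\frac23s\max_jL_j}\Big),
\]
respectively. Let $\bx_l=E\be_l$, a vector with independent entries. The first
bound in case (S), and the second in case (L), show that for every fixed $\bz$,
\begin{equation}\label{conc}
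\Prob\big(\abs{\ip{\bx_l}{\bz}}>\alpha\norm\bz_2+\beta\norm\bz_\infty\big)
\le2e^{-t}=2n^{-c_0-3}.
\end{equation}
By conditioning, \eqref{conc} also holds for a random $\bz$ that is independent
of $\bx_l$.

\section{Proof of Theorem \ref{main}}\label{mainproof}

In this section and the next, $h=\norm E$ and $M=h+2\beta$.

\begin{lemma}[Powers of the noise]\label{powers}
Let $\bu$ be a fixed unit vector with $\norm\bu_\infty\le\norm U_\infty$. With
probability at least $1-2n^{-c_0}$, for all $k\ge1$ and all $l$,
\[
\abs{(E^k\bu)_l}\le h^k\abs{u_l}+k\gamma M^{k-1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} given the lemma]
With probability at least $1-2rn^{-c_0}$, the lemma holds for each of
$\bu_1,\dots,\bu_r$. Suppose that $\sigma_i\ge3h+4\beta$, and take $\lambda$
and $\by$ from Fact~\ref{yfact} with $H=E$. Since
$\abs\lambda\ge\sigma_i-h\ge2M$, we can solve \eqref{ydef} for $\tu_i$:
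\[
\tu_i-\by=\sum_{k\ge1}\lambda^{-k}E^k\by
=\sum_{j\le r}b_j\sum_{k\ge1}\lambda^{-k}E^k\bu_j .
\]
Use the lemma on each term. As $h\le M\le\abs\lambda/2$,
\[
\abs{\tilde u_{il}-y_l}
\le\frac{3\sqrt r}{2\abs\lambda}\sum_{k\ge1}
\frac{h\norm{U_{l,\cdot}}_\infty+k\gamma}{2^{k-1}}
\le\frac{9\sqrt r}{4\sigma_i}\big(2h\norm{U_{l,\cdot}}_\infty+4\gamma\big).
\]
Adding \eqref{ybound} gives \eqref{maineq}.
\end{proof}

\section{Proof of Lemma \ref{powers}}\label{lemmaproof}

Let $P_l=I-\be_l\be_l^T$. We multiply repeatedly by $E$, erasing the $l$th
coordinate each time, and record the error:
\[
\bz_{0,l}=P_l\bu,\qquad \bz_{k+1,l}=P_lE\bz_{k,l},\qquad
d_{k,l}=\norm{E^k\bu-\bz_{k,l}}_2 .
\]
The vector $\bz_{k,l}=(P_lEP_l)^kP_l\bu$ has length at most $h^k$. It does not
involve the $l$th row or column of $E$, so it is independent of $\bx_l$. By
\eqref{conc} and the union bound, with probability at least $1-2n^{-c_0}$,
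\begin{equation}\label{event}
\abs{\ip{\bx_l}{\bz_{k,l}}}\le\alpha h^k+\beta\norm{\bz_{k,l}}_\infty
\qquad\text{for all $l$ and all $0\le k<n^2$.}
\end{equation}
Assume \eqref{event} from now on. The $l$th coordinate of $\bz_{k,l}$ is zero,
so $\abs{(E^k\bu)_l}\le d_{k,l}$. Consequently,
\begin{equation}\label{selfbound}
\norm{\bz_{k,l}}_\infty\le\norm{E^k\bu}_\infty+d_{k,l}\le2\max_jd_{k,j}.
\end{equation}
The coordinate erased from $E\bz_{k,l}$ equals $\ip{\bx_l}{\bz_{k,l}}$. Thus
\[
E^{k+1}\bu-\bz_{k+1,l}=E(E^k\bu-\bz_{k,l})+\ip{\bx_l}{\bz_{k,l}}\be_l .
\]
Taking norms and using \eqref{event} and \eqref{selfbound}, we obtain, for
$k<n^2$,
\begin{equation}\label{recursion}
d_{k+1,l}\le h\,d_{k,l}+\alpha h^k+2\beta\max_jd_{k,j}.
\end{equation}
We claim that $d_{k,l}\le h^k\abs{u_l}+k\gamma M^{k-1}$ for all $l$ and
$1\le k\le n^2$. The case $k=1$ follows from \eqref{recursion} and
$d_{0,l}=\abs{u_l}$. If the claim holds for some $k<n^2$, then
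\eqref{recursion} gives
\[
d_{k+1,l}\le h^{k+1}\abs{u_l}+(h+2\beta)k\gamma M^{k-1}
+(\alpha+2\beta\norm\bu_\infty)h^k
\le h^{k+1}\abs{u_l}+(k+1)\gamma M^k .
\]
This proves the claim, and with it the lemma for $k\le n^2$.

Finally, let $k>n^2$. Since $\norm U_\infty\ge n^{-1/2}$, both choices in
\eqref{pairs} give $\gamma\ge K/\sqrt n$. Hence $k\gamma\ge nK\ge h$, and
$\abs{(E^k\bu)_l}\le h^k\le k\gamma M^{k-1}$. \qed

\section{Proof of Theorem \ref{BVthm} via Theorem \ref{main}}\label{deduce}

Only a comparison of constants remains. By the definition of $T$ and right
continuity, $\Prob(\norm E>T)\le\tau$. So, with probability at least
$1-2rn^{-c_0}-\tau$, we have both $\norm E\le T$ and the conclusion of
Theorem~\ref{main}. This probability is at least the one required in either
part. On this event, condition (a) gives $3\norm E\le\sigma_i/2$. The first
term on the right of \eqref{maineq} is at most $6\sqrt r\norm U_\infty R_i$,
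and $6\sqrt r\le c$. For the second term we use $2\le t\le3(c_0+1)\log n$.

\vskip2mm
\noindent{\bf Small $K$.} Choose (S). Then $\beta=0$, so \eqref{maineq}
applies, and
\[
9\sqrt r\,\gamma\le9\sqrt{6(c_0+1)r}\,K\sqrt{\log n}\le cK\sqrt{\log n}.
\]

\noindent{\bf Large $K$.} Choose (L). As $K\le\sqrt{Kn}$, condition (d) gives
$4\beta\le12(c_0+1)\sqrt{Kn}\log n\le\sigma_i/2$, so \eqref{maineq} applies
again. As $\sqrt n\norm U_\infty\ge1$,
\begin{equation}\label{largeK}
9\sqrt r\,\gamma\le9\sqrt r\,(\sqrt{2t}+2t)\sqrt{Kn}\,\norm U_\infty
\le81(c_0+1)\sqrt r\,\sqrt{Kn}\,\norm U_\infty\log n .
\end{equation}
Since $81(c_0+1)\sqrt r\le c$, the proof of Theorem~\ref{BVthm} is complete.
\qed

\subsection{Delocalization}
The argument for large $K$ works equally well with $c=2^{11}(c_0+1)r^3$. The
bracket in \eqref{maineq} is at most $3$, and by \eqref{largeK} and (d) the
last term is at most $\norm U_\infty$. On the same event, therefore,
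\[
\norm{\tu_i}_\infty\le5\sqrt r\,\norm U_\infty .
\]
This implies \cite[Lemma 17]{BV}, where the bound is
$2500r^{3/2}\kappa_i\norm U_\infty$.

\subsection{The rectangular case}
Let $A=U\Sigma V^T$ be an $m\times n$ matrix of rank $r$, and let $E$ have
independent mean zero entries bounded by $K$. Put $N=m+n$,
$\norm W_\infty=\max\{\norm U_\infty,\norm V_\infty\}$, and
$m_2(i)=\max\{\norm{\tu_i-\bu_i}_2,\norm{\tilde\bv_i-\bv_i}_2\}$. The matrix
$S(A)=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$ has rank
$2r$, with eigenvectors $(\bu_j,\pm\bv_j)/\sqrt2$ for the eigenvalues
$\pm\sigma_j$. The matrix $S(E)$ satisfies Assumption~\ref{noise} and has norm
$\norm E$.

Apply Theorem~\ref{main} to this pair, with $t=(c_0+3)\log N$, and read off the
first $m$ coordinates. With probability at least $1-4rN^{-c_0}$, whenever
$\sigma_i\ge3\norm E+4\beta$,
\[
\norm{\tu_i-\bu_i}_\infty\le
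\sqrt{2r}\,\norm U_\infty\Big[m_2(i)+\frac{6\norm E}{\sigma_i}\Big]
+\frac{18\sqrt r\,(\alpha+2\beta\norm W_\infty)}{\sigma_i}.
\]
The last $n$ coordinates give the same bound for $\tilde\bv_i-\bv_i$, with $V$
in place of $U$. The two substitutions above now yield
\cite[Theorems 18 and 19]{BV}.

\section{Proof of Theorem \ref{det}}\label{detproof}

Write $h=\norm H$, $B=A+H^{\{l\}}$, $\bw_j=\bu_j^{\{l\}}$ and
$B\bw_j=\mu_j\bw_j$. As in \cite{BV}, we start from
\[
D:=\tilde A-B=\bx\be_l^T+\be_l\bx^T .
\]
We have $\norm\bx_2\le h$ and $\norm{H^{\{l\}}}\le h$. By Weyl's inequality,
$\abs{\mu_i}>7\sigma_i/8$, and $\abs{\mu_j}\le h$ for $j>r$. The third
hypothesis concerns only two indices; the next lemma extends it to the others.

\begin{lemma}\label{separation}
Under the hypotheses of Theorem~\ref{det},
$\abs{\tilde\sigma_i-\sigma_j^{\{l\}}}>\delta_i/2$ for all $j\ne i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{det} given the lemma]
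Take $\lambda$ and $\by$ from Fact~\ref{yfact}, and let $s=\ip{\bx}{\tu_i}$.
Expand $s$ in the basis $\{\bw_j\}$. The identity
$(\lambda-\mu_j)\ip{\bw_j}{\tu_i}=\ip{\bw_j}{D\tu_i}$ gives
\[
s=\ip{\bx}{\bw_i}\ip{\bw_i}{\tu_i}+\ip{\bq}{D\tu_i},
\qquad\text{where}\quad
\bq=\sum_{j\ne i}\frac{\ip{\bx}{\bw_j}}{\lambda-\mu_j}\bw_j .
\]
In absolute value, the denominators exceed $\delta_i/2$ by the lemma, and those
with $j>r$ are at least $\sigma_i-2h\ge\sigma_i/2$. Hence
$\norm\bq_2\le2a_l/\delta_i+2h/\sigma_i\le1/2$. Since
$D\tu_i=\tilde u_{il}\bx+s\be_l$,
\[
\abs s\le\abs{\ip{\bx}{\bw_i}}+\tfrac12\big(h\abs{\tilde u_{il}}+\abs s\big),
\qquad\text{that is,}\qquad
\abs s\le2\abs{\ip{\bx}{\bw_i}}+h\abs{\tilde u_{il}}.
\]
By \eqref{ydef},
$\lambda(\tilde u_{il}-y_l)=(H\tu_i)_l=s+\frac12H_{ll}\tilde u_{il}$. Therefore
\[
\abs\lambda\,\abs{\tilde u_{il}-y_l}\le2\abs{\ip{\bx}{\bw_i}}
+2h\abs{y_l}+2h\abs{\tilde u_{il}-y_l}.
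\]
Now $\abs\lambda-2h\ge\sigma_i-3h\ge\sigma_i/2$ and
$\abs{y_l}\le\frac32\sqrt r\norm{U_{l,\cdot}}_\infty$, so
\[
\abs{\tilde u_{il}-y_l}\le
\frac{4\abs{\ip{\bx}{\bw_i}}+6\sqrt r\,h\norm{U_{l,\cdot}}_\infty}{\sigma_i}.
\]
Adding \eqref{ybound} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{separation}]
Let $\Pi$ be the orthogonal projection onto the span of those $\bw_j$ with
$\abs{\mu_j}\ge\sigma_i/2$, and let $Q=I-\Pi$. These indices include
$1,\dots,i$ and are all at most $r$. Since $B\be_l=A\be_l$,
\[
\norm{\Pi\bx}_2\le a_l,\qquad
\norm{\Pi\be_l}_2\le\frac{2\norm{A\be_l}_2}{\sigma_i}
\le2\sqrt r\,\kappa_i\norm U_\infty .
\]
The matrix $B+QDQ$ is block diagonal. It agrees with $B$ on the range of $\Pi$,
and its other block has norm at most $\sigma_i/2+2h<\abs{\mu_i}$. So its $i$th
singular value is $\sigma_i^{\{l\}}$, and Weyl's inequality gives
\[
\abs{\tilde\sigma_i-\sigma_i^{\{l\}}}\le\norm{D-QDQ}
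\le2\norm{\Pi\bx}_2+2h\norm{\Pi\be_l}_2<\delta_i/2 .
\]
Thus the interval $[\tilde\sigma_i-\delta_i/2,\tilde\sigma_i+\delta_i/2]$
contains $\sigma_i^{\{l\}}$. By hypothesis it contains neither of
$\sigma_{i\pm1}^{\{l\}}$. As the sequence $\sigma_j^{\{l\}}$ is monotone, it
contains no other term.
\end{proof}

\appendix

\section{The leading singular vector}

In \cite[Theorem 5]{BV}, Theorem~\ref{BVthm}(i) is combined with the $\ell_2$
bound of \cite{OVW} to give an explicit estimate for $i=1$. We include this
corollary for completeness. The $\ell_2$ argument below follows the method of
\cite{OVW}.

\begin{corollary}
Choose signs so that $\ip{\tu_1}{\bu_1}\ge0$, and let $\delta_1>0$. There is a
constant $c=c(r,c_0)$ such that, with probability at least $1-4rn^{-c_0}$, the
inequality $\sigma_1\ge3\norm E$ implies
\[
\norm{\tu_1-\bu_1}_\infty\le c\norm U_\infty\Big[\frac{\norm E}{\sigma_1}
+\frac{K\sqrt{\log n}}{\delta_1}+\frac{\norm E^2}{\sigma_1\delta_1}\Big]
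+\frac{cK\sqrt{\log n}}{\sigma_1}.
\]
\end{corollary}

\begin{proof}
Each entry of $U^TEU$ is a linear form in the $\xi_{jk}$, $j\le k$, whose
squared coefficients sum to at most $2$. By Hoeffding's inequality,
$\eta:=\norm{U^TEU}\le2rK\sqrt t$ except with probability
$2r^2e^{-t}\le2n^{-c_0}$.

Let $\varepsilon=3\norm E/(2\sigma_1)$. By \eqref{ydef}, the distance from
$\tu_1$ to the column space of $A$ is at most $\varepsilon$, so
$\norm{U^TE\tu_1}_2\le\eta+\varepsilon\norm E$. Also
$\abs\lambda=\norm{\tilde A}\ge\abs{\bu_1^T\tilde A\bu_1}\ge\sigma_1-\eta$.
Writing $A\bu_j=\lambda_j\bu_j$, we have
$(\lambda-\lambda_j)\ip{\bu_j}{\tu_1}=\ip{\bu_j}{E\tu_1}$. If
$\eta\le\delta_1/2$, then $\abs{\lambda-\lambda_j}\ge\delta_1/2$ for
$2\le j\le r$, and so
\[
\tfrac1{\sqrt2}\norm{\tu_1-\bu_1}_2\le\sin\angle(\tu_1,\bu_1)
\le\varepsilon+\frac{2(\eta+\varepsilon\norm E)}{\delta_1}.
\]
If $\eta>\delta_1/2$, the right side exceeds $1$ and the bound still holds.
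Insert it into \eqref{maineq} with the choice (S).
\end{proof}

The statement in \cite{BV} does not repeat the stability hypothesis under which
it is derived, but some signal to noise condition is necessary. For example,
let $E$ carry random signs on the edges of a star with $n/2$ vertices. Let $A$
be constant on the block of the other $n/2$ coordinates and zero elsewhere,
with $\sigma_1=\norm E/2$. Then the left side in the corollary is $1/\sqrt2$
for large $n$, while the right side tends to zero.

\end{document}
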